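\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\C}{\mathsf{C}^\mathsf{B}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\yh}{\widehat{y}}
\newcommand{\st}{\widetilde{s}}
\newcommand{\Ra}{\mathscr{R}_{2\to1\to2}}
\newcommand{\Rb}{\mathscr{R}_{1\to2\to1}}
\newcommand{\Cout}{\overline{\mathscr{C}}}

\title{A Short Proof of the Two-Bit Gap for Interference Channels with Limited Receiver Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two receivers joined by rate-limited links can help each other remove interference. For the Gaussian interference channel, Wang and Tse showed that two rounds of such cooperation come within two bits per user of the capacity region. Their proof projects the achievable region onto the rate plane, compares the resulting bounds with an outer bound one at a time, and removes an unmatched bound by time-sharing. We prove the same theorem, with the same inner region, outer region and gap, without computing the projection. For each point of the outer region, one inequality decides which receiver speaks first, and a formula gives the rate split. It then remains to check nine decoding constraints. The proof also shows that time-sharing is not needed. Proofs of the coding theorem and of the converse are included.
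\end{abstract}

\section{Introduction}

When two links share a wireless medium, each receiver has to cope with a signal meant for the other. Han and Kobayashi \cite{HK} proposed to split each message into a common part, decoded at both receivers, and a private part. Etkin, Tse, and Wang \cite{ETW} showed that in the Gaussian channel this is within one bit of optimal, if each private signal reaches the unintended receiver at the noise level.

Wang and Tse \cite{WT} added links of finite capacity between the receivers and determined the capacity region to within two bits per user. In their strategy one receiver sends a bin index of its quantized signal. The other decodes the messages directly from this index and its own signal, as in the relaying schemes of \cite{CK}, \cite{Kim}, and \cite{ADT}, and answers with bin indices of the common messages. Their analysis treats weak, mixed, and strong interference separately, with Fourier-Motzkin elimination in the first two cases, and arrives at lists of 16, 11, and 12 bounds on the rate pair. One of these bounds is not matched by an outer bound, and a corner-point argument with six cases shows that time-sharing between the two processing orders removes it. Ashraphijuo, Aggarwal, and Wang \cite{AAW} extended the result to multiple antennas. They use one power split for all regimes and also obtain two bits for single antennas. They keep the time-sharing argument, now for two bounds in each order. Farsani and Khandani \cite{FK} later tightened the outer bound.

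In this paper we prove the theorem of \cite{WT} without elimination, lists of projected bounds, or corner points. The main observation is that each processing order needs just one condition beyond the outer bound, and that the two conditions add up to one of the sum-rate outer bounds. Every point of the outer region therefore meets at least one of them. Once the order is fixed, we write down the four sub-message rates and substitute them into the nine decoding constraints. This is done once for all channels, with the strength of the interference entering through a few two-way distinctions. The conclusion is slightly stronger than that of \cite{WT}: the union of the two achievable regions is already within two bits, before its convex hull is taken.

The strategy, its parameters, its rate constraints, and the outer bound are all due to \cite{WT}. So is the idea, explained there for a deterministic channel, that the user whose receiver quantizes should send at full private rate. Our contribution is the rule for choosing the order and the direct verification that it permits. No result of \cite{WT} is assumed.

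Section \ref{sec_Model} states the problem, and Section \ref{sec_Idea} explains the idea informally. Section \ref{sec_Strategy} describes the strategy and its rates. Section \ref{sec_Gap} states the outer bound and proves the two-bit gap. The random coding argument and the converse are in the appendices.

\section{Problem Formulation}\label{sec_Model}

\subsection{Channel Model}
Throughout, $(i,j)$ stands for $(1,2)$ or $(2,1)$. Receiver $i$ observes
\begin{align*}
y_i = h_{ii}x_i + h_{ij}x_j + z_i,
\end{align*}
where $z_1,z_2$ are independent $\CN(0,1)$ noises, i.i.d. over time. The messages $m_1,m_2$ are independent and uniform. The codeword $x_i^N$ depends only on $m_i$ and obeys $\frac1N\sum_n \E|x_i[n]|^2\le 1$. Put $\SNR_i:=|h_{ii}|^2$ and $\INR_i:=|h_{ij}|^2$.

At time $n$, receiver $i$ passes to receiver $j$ a symbol $u_{ij}[n]$ of $\C_{ij}$ bits, computed from $(y_i^{n-1},u_{ji}^{n-1})$. As in \cite{WT}, we disregard the rounding of link alphabet sizes to integers.

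\subsection{Rates and Capacity Region}
Receiver $i$ estimates $m_i$ from $(y_i^N,u_{ji}^N)$. A nonnegative pair $(R_1,R_2)$ is achievable if, with at least $2^{NR_i}$ messages for user $i$, the average error probability can be made to vanish as $N\to\infty$. The capacity region $\mathscr{C}$ is the closure of the set of achievable pairs. It is convex by time-sharing.

\subsection{Notations}
Logarithms have base 2, $t^+:=\max\{t,0\}$, and $\oplus$ is the Minkowski sum. We write $\h$ for differential entropy less $\log\pi e$ per complex coordinate. For jointly Gaussian variables, $\h(W|V)$ is then the log-determinant of the conditional covariance.

Let $D:=|h_{11}h_{22}-h_{12}h_{21}|^2$. Independent Gaussian inputs of variances $q_1,q_2$ give
\begin{align}
\begin{split}
\h(y_i) &= \log(1+q_i\SNR_i+q_j\INR_i),\\
\h(y_1,y_2) &= \log\big(1+q_1(\SNR_1+\INR_2)+q_2(\SNR_2+\INR_1)+q_1q_2D\big).
\end{split}\label{eq_Gauss}
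\end{align}
We abbreviate
\begin{align*}
a_i &:= \log\Big(1+\frac{\SNR_i}{1+\INR_j}\Big), & b_i &:= \log(1+\SNR_i),\\
c_i &:= \log\Big(1+\INR_i+\frac{\SNR_i}{1+\INR_j}\Big), & d_i &:= \log(1+\SNR_i+\INR_i),\\
g_i &:= \log\Big(1+\SNR_j+\INR_i+\frac{\SNR_i+\INR_j+D}{1+\INR_j}\Big), & f_i &:= \log(1+\INR_j),\\
g &:= \log(1+\SNR_1+\SNR_2+\INR_1+\INR_2+D).
\end{align*}
Note that $a_i+f_i=\log(1+\SNR_i+\INR_j)$.

\section{Motivation of the Proof}\label{sec_Idea}

This section ignores bounded numbers of bits and is not used in the proofs.

Suppose receiver 2 speaks first. It quantizes at the level of its private signal, so whatever lies below that level is lost to receiver 1. User 2 may as well fill those levels, which hold $a_2$ bits. Given user 2's common message, receiver 2 can resolve $c_2+\C_{12}$ bits. This leaves $c_2-a_2+\C_{12}$ bits for user 1's common message. Since user 1's private message carries at most $a_1$ bits, we need
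\begin{align}
R_1\le a_1+c_2-a_2+\C_{12}. \label{eq_Idea1}
\end{align}
The outer bound does not imply this. In the opposite order we would need
\begin{align}
R_2\le a_2+c_1-a_1+\C_{21}. \label{eq_Idea2}
\end{align}
The two right-hand sides add up to $c_1+c_2+\C_{12}+\C_{21}$, which is an outer bound on $R_1+R_2$. Hence \eqref{eq_Idea1} and \eqref{eq_Idea2} cannot both fail.

This also explains why time-sharing can be avoided. The bound that it removes in \cite{WT} is $2R_1+R_2\le g+a_1+c_2-a_2+\C_{12}$, which is the sum of \eqref{eq_Idea1} and the cut-set bound $R_1+R_2\le g$.

\section{The Two-Round Strategy}\label{sec_Strategy}

\subsection{Transmission Scheme}
Call user $i$ \emph{weak} if $\SNR_i>\INR_j$ and \emph{strong} otherwise, according to the interference it causes. Its message has a common part $m_{ic}$ of rate $R_{ic}$ and a private part $m_{ip}$ of rate $R_{ip}$. It uses a superposition code generated from $x_i=x_{ic}+x_{ip}$, with independent $x_{ic}\sim\CN(0,1-Q_{ip})$ and $x_{ip}\sim\CN(0,Q_{ip})$. As in \cite[Appendix A]{WT},
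\begin{align*}
Q_{ip}:=\begin{cases} 1/\max\{1,\INR_j\} & \text{if user $i$ is weak},\\ 0 & \text{if user $i$ is strong}.\end{cases}
\end{align*}
Put $\SNR_{ip}:=Q_{ip}\SNR_i$ and $\INR_{ip}:=Q_{jp}\INR_i\le1$. Receiver $i$ searches for the codeword triple $v_i:=(x_{ic},x_i,x_{jc})$.

\subsection{Cooperative Protocol}
In the order $2\to1\to2$, receiver 2 quantizes its signal according to
\begin{align*}
\yh_2=y_2+\widehat z_2,\qquad \widehat z_2\sim\CN(0,\Delta_2),\qquad \Delta_2:=\max\{1,\SNR_{2p}\},
\end{align*}
where $\widehat z_2$ is independent of the inputs and noises. It sends a random bin index of the quantization codeword. Receiver 1 looks for the unique message triple whose codewords are typical with $y_1^N$ and some quantization codeword in that bin. It replies with a random bin index of the pair $(m_{1c},m_{2c})$.\footnote{In \cite{WT} the two common messages are binned separately, and a convex hull is taken over the ways to share the link. Binning the pair gives the same constraints directly.} Receiver 2 lists the message triples that agree with this index and whose codewords are typical with $y_2^N$. It outputs $m_2$ if the list determines it.

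\subsection{Achievable Rates}
Let $\xi:=I(\yh_2;y_2|v_1,y_1)$. For a sub-tuple $T$ of $v_1$, define
\begin{align*}
A(T):=I(v_1;y_1|T)+(\C_{21}-\xi)^+,\qquad B(T):=I(v_1;y_1,\yh_2|T),
\end{align*}
and $J(T):=\min\{A(T),B(T)\}$. The constraints at receiver 1 are
\begin{align}
R_{1p} &\le J(x_{1c},x_{2c}), \label{k1}\\
R_{2c} &\le J(x_{1c},x_1), \label{k2}\\
R_{1p}+R_{2c} &\le J(x_{1c}), \label{k3}\\
R_{1c}+R_{1p} &\le J(x_{2c}), \label{k4}\\
R_{1c}+R_{1p}+R_{2c} &\le J(\emptyset), \label{k5}
\end{align}
and those at receiver 2 are
\begin{align}
R_{2p} &\le I(v_2;y_2|x_{1c},x_{2c}), \label{k6}\\
R_{2p}+R_{1c} &\le I(v_2;y_2|x_{2c})+\C_{12}, \label{k7}\\
R_{2c}+R_{2p} &\le I(v_2;y_2|x_{1c})+\C_{12}, \label{k8}\\
R_{2c}+R_{2p}+R_{1c} &\le I(v_2;y_2)+\C_{12}. \label{k9}
\end{align}
Let $\Ra$ be the set of pairs $(R_{1c}+R_{1p},R_{2c}+R_{2p})$ given by nonnegative solutions of \eqref{k1}--\eqref{k9}. Define $\Rb$ by exchanging the users, and let $\mathscr{R}$ be the convex hull of $\Ra\cup\Rb$. These are the regions of \cite[Section IV]{WT}.

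\begin{theorem}[Achievable rates]\label{thm_Coding}
$\Ra\subseteq\mathscr{C}$. By symmetry and convexity, $\mathscr{R}\subseteq\mathscr{C}$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app_Coding}.
\end{IEEEproof}

Our formula for the rate split may return negative numbers, for instance when a user has less than two bits to give up. The next lemma shows that this does no harm.

\begin{lemma}[Negative rates]\label{lem_Clip}
If real numbers $R_{1c},R_{1p},R_{2c},R_{2p}$ satisfy \eqref{k1}--\eqref{k9} and $R_{2p}\ge0$, then $\big((R_{1c}+R_{1p})^+,(R_{2c}+R_{2p})^+\big)\in\Ra$.
\end{lemma}
\begin{IEEEproof}
If one of the two rates of user $i$ is negative, replace it by $0$ and the other by $(R_{ic}+R_{ip})^+$. Each of $R_{ic}$, $R_{ip}$, and $R_{ic}+R_{ip}$ is now either zero or no larger than before. Every left-hand side is a sum of such terms, at most one per user, and every right-hand side is nonnegative. So it suffices to show that, in the four constraints involving both users, each user's original term alone is at most the right-hand side.

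Removing conditioning can only increase a right-hand side, since $I(v_i;W|T)=\h(W|T)-\h(W|v_i)$ for any set $W$ of outputs. Thus \eqref{k1} and \eqref{k2} settle \eqref{k3}, while \eqref{k4} and \eqref{k2} settle \eqref{k5}. In \eqref{k7} and \eqref{k9}, user 2's term is bounded by \eqref{k6} and \eqref{k8} respectively. The term $R_{1c}$ is bounded by \eqref{k7}, because $R_{2p}\ge0$.
\end{IEEEproof}

\section{The Capacity Region to within 2 Bits}\label{sec_Gap}

\subsection{Outer Bounds}
The following region is the outer region of \cite[Section V]{WT}, written in our abbreviations.

\begin{lemma}\label{lem_Outer}
$\mathscr{C}\subseteq\Cout$, where $\Cout$ is the set of nonnegative pairs such that, for both choices of $(i,j)$,
\begin{align}
R_i &\le \min\{b_i+\C_{ji},\ a_i+f_i\}, \label{o1}\\
R_1+R_2 &\le c_1+c_2+\C_{12}+\C_{21}, \label{o2}\\
R_1+R_2 &\le \min\{d_i+a_j+\C_{ji},\ g\}, \label{o3}\\
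R_i+2R_j &\le \min\{c_i+a_j+\C_{ji},\ g_i\}+d_j+\C_{ij}. \label{o4}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app_Outer}.
\end{IEEEproof}

\subsection{Main Result}

\begin{theorem}[Two-bit gap]\label{thm_Main}
For all channel gains and link capacities,
\begin{align*}
\mathscr{R}\subseteq\mathscr{C}\subseteq\Cout\subseteq(\Ra\cup\Rb)\oplus[0,2]^2\subseteq\mathscr{R}\oplus[0,2]^2.
\end{align*}
\end{theorem}

By Theorem \ref{thm_Coding} and Lemma \ref{lem_Outer}, only the third inclusion remains to be proved. We estimate the right-hand sides of \eqref{k1}--\eqref{k9}, choose the order, and then choose the rates.

\subsection{Estimates for the Rate Constraints}
The counterparts of $a_i$ and $c_i$ for the power split in use are
\begin{align*}
a_i':=\log(1+\SNR_{ip}/2),\qquad c_i':=\h(y_i|x_{ic})=\log(1+\INR_i+\SNR_{ip}).
\end{align*}
A weak user has $1\le(1+\INR_j)Q_{ip}\le2$. A strong user has $Q_{ip}=0$ and $\SNR_i/(1+\INR_j)\le1$. From the definitions and \eqref{eq_Gauss} we read off
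\begin{align}
\text{in both cases:}&\quad a_i-1\le a_i'\le a_i; \label{eq_Both}\\
\text{user $i$ weak:}&\quad c_i'\ge c_i,\quad \h(y_1,y_2|x_{ic})\ge g_i,\quad a_i+f_i\le b_i+1; \label{eq_Weak}\\
\text{user $i$ strong:}&\quad c_i'=f_j\ge c_i-1,\quad a_i'=0,\quad x_{ic}=x_i. \label{eq_Strong}
\end{align}
Since $\h(y_i|v_i)=\log(1+\INR_{ip})\le1$, we also have
\begin{align}
I(v_i;y_i|T)\ge\h(y_i|T)-1,\qquad I(v_i;y_i|x_{1c},x_{2c})\ge a_i'. \label{eq_Alone}
\end{align}
For $i=1$ these are lower bounds on $J$ as well, because $J(T)\ge I(v_1;y_1|T)$. The next claim accounts for the help from receiver 2.

\begin{claim}[Cost of quantization]\label{claim_Quant}
Let $\gamma=3$ if user 2 is weak and $\gamma=1$ if user 2 is strong. Then
\begin{align}
A(T)&\ge\h(y_1|T)+\C_{21}-\gamma,\qquad B(T)\ge\h(y_1,y_2|T)-a_2'-\gamma, \label{eq_Help}\\
B(x_{1c})&\ge a_1'+d_2-c_2'-1. \label{eq_Chain}
\end{align}
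\end{claim}
\begin{IEEEproof}
Given $v_1$, the only unknown input is $x_{2p}$, so $\h(y_1,\yh_2|v_1)=\log K$ with
\begin{align*}
K=(1+\Delta_2)(1+\INR_{1p})+\SNR_{2p}\le\min\{5\Delta_2,\ 4+3\SNR_{2p}\}.
\end{align*}
If user 2 is strong, then $K=2$ and $\Delta_2=1$. In both cases $\log K\le\gamma+\min\{\log\Delta_2,a_2'\}$. As $\xi=\h(\yh_2|v_1,y_1)-\log\Delta_2$, the bounds \eqref{eq_Help} follow from
\begin{align*}
I(v_1;y_1|T)-\xi&=\h(y_1|T)-\log K+\log\Delta_2,\\
B(T)&=\h(y_1,\yh_2|T)-\log K\ge\h(y_1,y_2|T)-\log K.
\end{align*}
For \eqref{eq_Chain} we use the chain rule as in \cite[Appendix C]{WT}. Since $x_{1c}$ and $x_{2c}$ are independent,
\begin{align*}
B(x_{1c})\ge I(x_{2c};\yh_2)+I(v_1;y_1|x_{1c},x_{2c})\ge\log\frac{2^{d_2}+\Delta_2}{2^{c_2'}+\Delta_2}+a_1'.
\end{align*}
The logarithm is at least $d_2-c_2'-1$, because $\Delta_2\le2^{c_2'}$.
\end{IEEEproof}

\subsection{Choice of the Processing Order}

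\begin{claim}\label{claim_Order}
Let $(R_1,R_2)\in\Cout$. The users can be labeled so that user 1 is strong only if user 2 is strong, and
\begin{align}
R_1\le a_1+c_2'-a_2'+\C_{12}. \label{eq_Order}
\end{align}
\end{claim}
\begin{IEEEproof}
If some user is strong, call it user 2. By \eqref{eq_Strong} the right-hand side is $a_1+f_1+\C_{12}$, and \eqref{o1} applies. If both are weak, add the right-hand sides for the two labelings. By \eqref{eq_Both} and \eqref{eq_Weak} the sum is at least $c_1+c_2+\C_{12}+\C_{21}$, which is at least $R_1+R_2$ by \eqref{o2}. So one of the labelings satisfies \eqref{eq_Order}.
\end{IEEEproof}

\subsection{Choice of the Rate Split}

\begin{IEEEproof}[Proof of Theorem \ref{thm_Main}]
Fix $(R_1,R_2)\in\Cout$ and label the users as in Claim \ref{claim_Order}. We give user 2 its full private rate, and user 1 as much common rate as our estimates allow at receiver 2:
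\begin{align*}
R_{2p}&:=a_2', & R_{2c}&:=R_2-2-R_{2p},\\
R_{1c}&:=\min\{c_2'-a_2',\ d_2-R_2+2\}+\C_{12}-1, & R_{1p}&:=R_1-2-R_{1c}.
\end{align*}
We show that these numbers satisfy \eqref{k1}--\eqref{k9}. Lemma \ref{lem_Clip} then gives $\big((R_1-2)^+,(R_2-2)^+\big)\in\Ra$, which proves the theorem.

\smallskip\noindent\emph{Constraints \eqref{k6}--\eqref{k9}.}
By \eqref{eq_Alone}, constraint \eqref{k6} holds, and the right-hand sides of \eqref{k7}, \eqref{k8}, \eqref{k9} are at least $c_2'+\C_{12}-1$, $b_2+\C_{12}-1$, $d_2+\C_{12}-1$ respectively. So \eqref{k7} and \eqref{k9} hold by the choice of $R_{1c}$, and \eqref{k8} holds by \eqref{o1}.

\smallskip\noindent\emph{Constraint \eqref{k1}.}
By \eqref{eq_Order} and \eqref{o3}, and then \eqref{eq_Both} and \eqref{eq_Alone},
\begin{align*}
R_{1p}&=\max\{R_1+a_2'-c_2',\ R_1+R_2-d_2-2\}-\C_{12}-1\\
&\le a_1-1\le a_1'\le J(x_{1c},x_{2c}).
\end{align*}

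\noindent\emph{Constraint \eqref{k2}.}
We have $\h(y_1|x_{1c},x_1)=f_2$. By \eqref{o1}, \eqref{eq_Both}, and \eqref{eq_Alone},
\begin{align*}
R_{2c}\le a_2+f_2-2-a_2'\le f_2-1\le J(x_{1c},x_1).
\end{align*}

\noindent\emph{Constraint \eqref{k3}.}
If user 1 is strong, then $R_{1p}\le a_1'=0$ and $x_{1c}=x_1$, so \eqref{k3} follows from \eqref{k2}. Let user 1 be weak. The left-hand side is the larger of
\begin{align*}
L_1:=R_1+R_2-c_2'-\C_{12}-3,\qquad L_2:=R_1+2R_2-d_2-\C_{12}-a_2'-5.
\end{align*}
By \eqref{eq_Weak} and \eqref{eq_Strong}, $c_2-c_2'\le3-\gamma$. We apply \eqref{o2}, \eqref{o3}, \eqref{o4} in turn, together with \eqref{eq_Both}:
\begin{align*}
L_1&\le c_1+\C_{21}-\gamma\le A(x_{1c}),\\
L_1&\le a_1'+d_2-c_2'-2\le B(x_{1c}),\\
L_2&\le\min\{c_1+\C_{21},\ g_1-a_2'\}-4\le J(x_{1c}).
\end{align*}
The last step is \eqref{eq_Chain} in the middle line, and \eqref{eq_Help} with \eqref{eq_Weak} in the other two.

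\smallskip\noindent\emph{Constraint \eqref{k4}.}
The left-hand side is $R_1-2$, and $\h(y_1|x_{2c})\ge b_1$. If user 1 is weak, then \eqref{o1}, \eqref{eq_Weak}, and \eqref{eq_Alone} give $R_1-2\le b_1-1\le J(x_{2c})$. Otherwise both users are strong, so $\gamma=1$, $a_2'=0$, and $\h(y_1,y_2|x_{2c})=a_1+f_1$. Then \eqref{eq_Help} and \eqref{o1} give $J(x_{2c})\ge R_1-1$.

\smallskip\noindent\emph{Constraint \eqref{k5}.}
By \eqref{o3}, \eqref{eq_Both}, and \eqref{eq_Help}, the left-hand side is
\begin{align*}
R_1+R_2-a_2'-4\le\min\{d_1+\C_{21},\ g-a_2'\}-3\le J(\emptyset).
\end{align*}
All nine constraints hold.
\end{IEEEproof}

\appendices

\section{Proof of Theorem \ref{thm_Coding}}\label{app_Coding}

We use the usual covering and packing arguments \cite{EK}, written for densities. The quantization step follows the style of Wyner \cite{Wyner}. Superscripts $N$ on sequences are omitted, and information quantities are single-letter.

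\subsection{Description of the Code}
Fix a nonnegative solution of \eqref{k1}--\eqref{k9} and $\epsilon>0$. A sub-message of nominal rate $R$ takes $\lceil2^{N(R-10\epsilon)}\rceil$ values. Draw the codewords $x_{ic}(m_{ic})$ independently from the product law $p(x_{ic})$, and $x_i(m_{ic},m_{ip})$ from $p(x_i|x_{ic}(m_{ic}))$. Draw $M=\lceil2^{N(I(\yh_2;y_2)+3\epsilon)}\rceil$ quantization codewords from $p(\yh_2)$. Give each an independent uniform bin index of $N\C_{21}$ bits, and give each pair $(m_{1c},m_{2c})$ one of $N\C_{12}$ bits. Probabilities are averaged over all these choices.

To meet the power constraint, we first shrink the input variances by a common factor, so close to 1 that no right-hand side of \eqref{k1}--\eqref{k9} drops by more than $\epsilon$. All laws and information quantities in this appendix refer to the shrunken inputs. A codeword of energy above $N$ is replaced by zero when sent, an event of vanishing probability. To meet causality, the two rounds for each block are sent during the next two blocks. Then $L$ message blocks occupy $L+2$ channel blocks, and we let $L\to\infty$ after $N\to\infty$.

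Call a tuple of sequences \emph{typical} if $-\frac1N\log p(W|V)$ is within $\epsilon$ of its mean under the i.i.d. law, for every set $W$ of outputs ($y_1$, $y_2$, or $\yh_2$) in the tuple and every set $V$ of its other entries. These densities exist even when an input component is zero. Sub-tuples of typical tuples are typical, and i.i.d. tuples are typical with probability tending to 1.

\subsection{Analysis}
\noindent\emph{Quantization.}
Let $\eta_N\to0$ be the probability that an i.i.d. tuple $(v_1,y_1,y_2,\yh_2)$ is atypical. Say that a fixed sequence $\yh$ \emph{fits} $y_2$ if $(y_2,\yh)$ is typical and
\begin{align*}
\Pr\{(v_1,y_1,\yh)\text{ is atypical}\mid y_2\}\le\sqrt{\eta_N}.
\end{align*}
Receiver 2 selects the first codeword that fits, or the first codeword if none does.

Let $q(y_2)$ be the probability that a draw from $p(\yh_2|y_2)$ fits. The chain $(v_1,y_1)-y_2-\yh_2$ and Markov's inequality give $\E\, q(y_2)\ge1-\eta_N-\sqrt{\eta_N}$. By typicality, a draw from $p(\yh_2)$ fits with probability at least $q(y_2)2^{-N(I(\yh_2;y_2)+2\epsilon)}$. So the probability that no codeword fits is at most $\E\exp(-q(y_2)2^{N\epsilon})\to0$. The selection depends only on $y_2$ and the quantization codebook. Hence the true triple passes receiver 1's test with probability tending to 1.

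\smallskip\noindent\emph{Wrong triples.}
Classify a wrong message triple at receiver $i$ by the sub-tuple $T$ of codewords whose indices it shares with the true one. The five classes at receiver 1 correspond to \eqref{k1}--\eqref{k5}. The four classes at receiver 2 in which $m_2$ is wrong correspond to \eqref{k6}--\eqref{k9}. A class has at most $2\cdot2^{N(R_T-10\epsilon)}$ members, where $R_T$ is the left-hand side of its constraint.

Let $\widetilde v$ be the codewords of a triple in class $T$. Let $W$ be $y_i$ or, for $i=1$, the pair formed by $y_1$ and the selected quantization codeword. Given $(T,W)$, the tuple $\widetilde v$ has law $p(v_i|T)$, so the ratio $p(W|\widetilde v)/p(W|T)$ has mean 1. Typicality forces this ratio to be at least $2^{N(I(v_i;W|T)-2\epsilon)}$. By Markov's inequality,
\begin{align}
\Pr\{(\widetilde v,W)\text{ is typical}\}\le2^{-N(I(v_i;W|T)-2\epsilon)}. \label{eq_Pack}
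\end{align}

\noindent\emph{Receiver 1.}
By \eqref{eq_Pack}, $\widetilde v$ passes with the selected quantization codeword with probability at most $2^{-N(B(T)-2\epsilon)}$. To pass with another one, it must first be typical with $y_1$, an event bounded by \eqref{eq_Pack}. Condition on such a pair $(\widetilde v,y_1)$, which is independent of the quantization codebook. The argument for \eqref{eq_Pack}, applied to $p(\yh_2|\widetilde v,y_1)/p(\yh_2)$, bounds the expected number of quantization codewords typical with this pair by
\begin{align*}
M\,2^{-N(I(\yh_2;v_1,y_1)-2\epsilon)}\le2^{N(\xi+6\epsilon)}
\end{align*}
for large $N$. Here we used $\xi=I(\yh_2;y_2)-I(\yh_2;v_1,y_1)$. Given all codewords and signals, each unselected codeword lies in the announced bin with probability $2^{-N\C_{21}}$. So the conditional probability of passing with one of them is at most $\min\{1,2^{-N(\C_{21}-\xi-6\epsilon)}\}$, and the unconditional probability is at most $2^{-N(A(T)-8\epsilon)}$. Since $R_T\le J(T)+\epsilon$, each class contributes at most $4\cdot2^{-N\epsilon}$ to the error probability.

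\smallskip\noindent\emph{Receiver 2.}
As receiver 1 errs with vanishing probability, it suffices to analyze receiver 2 when it is handed the true bin index. The true triple passes with probability tending to 1. A wrong triple passes with probability at most the bound \eqref{eq_Pack} with $W=y_2$, multiplied by $2^{-N\C_{12}}$ if its common pair is wrong. By \eqref{k6}--\eqref{k9}, each class contributes a vanishing amount.

The average error probability vanishes, so it vanishes for some sequence of codes. Letting $\epsilon\to0$ proves the theorem.

\section{Proof of Lemma \ref{lem_Outer}}\label{app_Outer}

We use the genie signals of \cite{ETW} and \cite{WT}. In the manner of El Gamal and Costa \cite{EC} and Telatar and Tse \cite{TT}, we leave the entropies of the interference unevaluated and cancel them at the end.

Let $y=(y_1,y_2)$, $s_i=h_{ji}x_i+z_j$, and $\st_i=h_{ji}x_i+\widetilde z_j$, where $\widetilde z_j$ is a fresh $\CN(0,1)$ noise. For independent $\CN(0,1)$ inputs, $x_i$ has variance $1/(1+\INR_j)$ given either $s_i$ or $\st_i$. Therefore
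\begin{align}
\begin{gathered}
\h(y_i|s_i,x_j)=a_i,\quad \h(y_i|x_j)=b_i,\quad \h(y_i|\st_i)=c_i,\quad \h(y_i)=d_i,\\
\h(s_i)=f_i,\quad \h(y|\st_i)=g_i,\quad \h(y)=g.
\end{gathered}\label{eq_Values}
\end{align}

For a code of length $N$, write $\h_N$ and $I_N$ for entropy and information of length-$N$ sequences, divided by $N$. Each entropy $\h(W|V)$ in \eqref{eq_Values} is an upper bound on $\h_N(W|V)$. To see this, let $\Lambda V$ be the linear estimate $\E[W|V]$ for the Gaussian inputs. The error $W-\Lambda V$ is a linear combination of the inputs and noises, which are independent under any code. By the power constraint, its time-averaged covariance is dominated by its covariance for Gaussian inputs. The maximum entropy property of the Gaussian law and the concavity of $\log\det$ give
\begin{align*}
\h_N(W|V)\le\frac1N\sum_{n=1}^N\log\det\mathrm{Cov}\big(W[n]-\Lambda V[n]\big)\le\h(W|V).
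\end{align*}

Put $\rho_i:=\h_N(s_i)=\h_N(\st_i)\le f_i$, and note that $\h_N(y_i|x_i)=\rho_j$. The link into receiver $i$ carries at most $N\C_{ji}$ bits, and both decisions are functions of $y^N$. Up to terms that vanish as $N\to\infty$, Fano's inequality gives
\begin{align}
R_i-\C_{ji}&\le I_N(x_i;y_i|x_j)=\h_N(y_i|x_j)\le b_i, \label{v1}\\
R_i-\C_{ji}&\le I_N(x_i;y_i,\st_i)=\rho_i+\h_N(y_i|\st_i)-\rho_j\le c_i+\rho_i-\rho_j, \label{v2}\\
R_i-\C_{ji}&\le I_N(x_i;y_i)=\h_N(y_i)-\rho_j\le d_i-\rho_j, \label{v3}\\
R_i&\le I_N(x_i;y|x_j)=\rho_i+\h_N(y_i|s_i,x_j)\le a_i+\rho_i, \label{v4}\\
R_1+R_2&\le I_N(x_1,x_2;y,\st_i)=\rho_i+\h_N(y|\st_i)\le g_i+\rho_i, \label{v5}\\
R_1+R_2&\le I_N(x_1,x_2;y)=\h_N(y)\le g. \label{v6}
\end{align}
Bound \eqref{o1} follows from \eqref{v1} and \eqref{v4}. Bound \eqref{o2} is the sum of \eqref{v2} over both users. Bound \eqref{o3} consists of \eqref{v6} and the sum of \eqref{v3} for user $i$ and \eqref{v4} for user $j$. Finally, \eqref{v5} and the sum of \eqref{v2} for user $i$ and \eqref{v4} for user $j$ give
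\begin{align*}
R_1+R_2\le\min\{c_i+a_j+\C_{ji},\ g_i\}+\rho_i.
\end{align*}
Adding \eqref{v3} for user $j$ cancels $\rho_i$ and yields \eqref{o4}.

\begin{thebibliography}{99}

\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, no. 1, 1981.

\bibitem{ETW} R. H. Etkin, D. N. C. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 12, 2008.

\bibitem{WT} I-H. Wang and D. N. C. Tse, ``Interference mitigation through limited receiver cooperation,'' arXiv:0911.2053, 2009; \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 5, 2011. References in the text are to the 2009 preprint.

\bibitem{CK} T. M. Cover and Y.-H. Kim, ``Capacity of a class of deterministic relay channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.

\bibitem{Kim} Y.-H. Kim, ``Coding techniques for primitive relay channels,'' in \emph{Proc. Allerton Conf. Communication, Control, and Computing}, 2007.

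\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 4, 2011.

\bibitem{AAW} M. Ashraphijuo, V. Aggarwal, and X. Wang, ``On the capacity and degrees of freedom regions of MIMO interference channels with limited receiver cooperation,'' arXiv:1308.3310, 2013.

\bibitem{FK} R. K. Farsani and A. K. Khandani, ``Novel outer bounds and capacity results for the interference channel with conferencing receivers,'' arXiv:1512.05201, 2015.

\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{Wyner} A. D. Wyner, ``On source coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, no. 3, 1975.

\bibitem{EC} A. El Gamal and M. H. M. Costa, ``The capacity region of a class of deterministic interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 28, no. 2, 1982.

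\bibitem{TT} E. Telatar and D. Tse, ``Bounds on the capacity region of a class of interference channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.

\end{thebibliography}

\end{document}
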